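\documentclass[onecolumn,aps,prb]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Exact asymptotics of formation probabilities for arbitrary periodic configurations in the critical $XY$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic probability of observing an arbitrary periodic spin pattern on $l$ consecutive sites of the ground state of the $XY$ chain, on all of its critical lines. On the Ising lines we prove that every pattern has probability $\mathrm{const}\times e^{-\alpha l}l^{-1/16}$ with a nonzero constant. In the $XX$ chain we prove the same law with exponent $1/8$ when the density of the pattern equals the filling. At any other density the decay is Gaussian, and we obtain the quadratic, linear, logarithmic and constant terms of the logarithm in closed form. This extends Widom's formula for the emptiness formation probability to all periodic patterns. As an application we prove the conjectured parity rule for the boundary entropy of patterns with one run of down spins per cell, and we show that it fails for general cells.
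\end{abstract}

\maketitle

\section{Introduction}

Take the ground state of a spin chain and measure $\sigma^z$ on $l$ consecutive sites. The probability $p$ of a prescribed outcome is called its formation probability (FP). The best understood outcome is the fully polarized one, which gives the emptiness formation probability (EFP). In the $XY$ chain the EFP is a scalar Toeplitz determinant, and its asymptotics \cite{STN,FA} follows from the theorems of Widom \cite{Widom71} and of Fisher-Hartwig type \cite{DIK}. When the measured spins act as a conformal boundary, conformal field theory predicts a factor $l^{-c/8}$, with $c$ the central charge \cite{Stephan}.

The next class of outcomes is that of \emph{crystals}, made of $n$ copies of a cell of $m$ spins, so that $l=mn$. For them one expects
\begin{equation}\label{form}
-\ln p=\alpha_2l^2+\alpha l+\beta\ln l+\mathrm{const}+o(1).
\end{equation}
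From numerical fits, K.~Najafi and Rajabpour \cite{NR16} proposed that $\alpha_2=0$ and $\beta=1/16$ for all crystals on the Ising line. For the $XX$ chain they found $\alpha_2=0$ and $\beta=1/8$ when the density of the crystal equals the filling. At other densities they found $\alpha_2>0$ and values of $\beta$ that vary with the pattern. M.~N.~Najafi and Rajabpour \cite{NR20} then expressed the FP of any crystal as a block Toeplitz determinant and left its asymptotic evaluation open. That formula is our starting point.

Ares, Rajabpour and Viti treated two related problems. For crystals covering a whole ring they computed the boundary entropy in a number of cases and conjectured a parity rule \cite{ARV20}. For the N\'eel pattern on an interval they obtained Eq.~(\ref{form}) up to $O(1)$ from conjectured determinant asymptotics, which they checked numerically \cite{ARV21}. Recent work concerns sums over outcomes, such as the Shannon entropy \cite{Raj26} or the probability of an atypical total charge \cite{Baweja}. We know of no earlier derivation of Eq.~(\ref{form}) for a general cell.

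Block Toeplitz determinants with jumps are now covered by a theorem of Basor, Ehrhardt and Virtanen \cite{BEV}, provided the symbol is invertible everywhere. This proviso is the difficulty here. On the Ising line the symbol is singular at a point for many cells, including the N\'eel cell. In the $XX$ chain away from the matching density it is singular on whole arcs.

\subsection{Organization of the paper and summary of the results}

We prove Eq.~(\ref{form}) for every cell on every critical line. Section~\ref{sec:symbol} sets up the determinant and states the results that we quote.

Section~\ref{sec:ising} treats the anisotropic chain. We show that the symbol has at most one zero, and we remove it. The main result is Eq.~(\ref{mainXY}): $\beta=1/16$ on the Ising lines and $\beta=0$ in the ordered phase. The same analysis gives the boundary entropy of every crystal, Eq.~(\ref{ring}).

Section~\ref{sec:xx} treats the $XX$ chain. The main results are Eq.~(\ref{mainmatch}) at the matching density and Eqs.~(\ref{mainXX}) and (\ref{constXX}) at all other densities. Section~\ref{sec:ex} gives examples and compares them with published fits. The longer proofs are in the appendices.

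\section{Formation probability of a crystal as a block Toeplitz determinant}
\label{sec:symbol}

The Hamiltonian is
\begin{equation}
H_{XY}=-\frac12\sum_j\left(a\,\sigma^x_j\sigma^x_{j+1}+b\,\sigma^y_j\sigma^y_{j+1}+h\,\sigma^z_j\right),
\qquad a=\frac{1+\gamma}2,\quad b=\frac{1-\gamma}2 .
\end{equation}
The sign of $\gamma$ does not affect any FP, and $h\to-h$ amounts to flipping all spins. The critical lines are $|h|=1$, $\gamma\ne0$ (Ising) and $\gamma=0$, $|h|<1$ ($XX$). Let $s_j=\pm1$ be the prescribed values of $\sigma^z_j$ and $\mathbf S=\mathrm{diag}(s_j)$. In our conventions the formula of Ref.~\cite{NR20} for the infinite chain is the $l\times l$ determinant
\begin{equation}\label{det}
p=\det\frac{1+\mathbf{SG}}2,\qquad
G_{jk}=\int_0^{2\pi}\frac{dq}{2\pi}\,g(q)e^{-iq(j-k)},\qquad
g=\frac f{|f|},\quad f(q)=h-\cos q-i\gamma\sin q .
\end{equation}

Fix a cell $S=\mathrm{diag}(s_0,\dots,s_{m-1})$ with $r$ down spins, and let $p_n$ be the FP of $n$ copies of it. For $0\le\theta\le2\pi$ and $\mu=0,\dots,m-1$ put $q_\mu=(\theta+2\pi\mu)/m$. The vectors $v_\mu(x)=m^{-1/2}e^{-iq_\mu x}$ form an orthonormal basis of $\mathbb C^m$. Grouping the sites into cells gives
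\begin{equation}\label{symbol}
p_n=\det T_n(\phi),\qquad \phi=\frac{1+W}2,\qquad W=S\mathcal G,\qquad
\mathcal G(\theta)=\sum_\mu g(q_\mu)\,v_\mu v_\mu^* .
\end{equation}
Here $T_n(\phi)=(\phi_{j-k})_{j,k=0}^{n-1}$ is built from the Fourier coefficients of $\phi$ in $z=e^{i\theta}$. Values at $\theta=0,2\pi$ are one-sided limits. Since $W$ is unitary and $\mathbf G$ is real,
\begin{equation}\label{accr}
\tfrac12(\phi+\phi^*)=\phi^*\phi,\qquad \phi(2\pi-\theta)=\overline{\phi(\theta)} .
\end{equation}

We write $T(\psi)$ for the semi-infinite Toeplitz matrix and $\tilde\psi(z)=\psi(1/z)$. The sign $\sim$ means that the ratio tends to one. We use three published results.

\textbf{(T1)} (Theorem 2.1 and Sec.~2 of Ref.~\cite{BEV}.) Let $\psi$ be a smooth, invertible matrix function on $[0,2\pi]$. Suppose that $\psi(0)^{-1}\psi(2\pi)$ has eigenvalues $e^{2\pi i\beta_k}$ with $-\frac12<\beta_k<\frac12$, and that $\arg\det\psi$ increases by $2\pi\sum_k\beta_k$. Then $T(\psi)$ and $T(\tilde\psi)$ are Fredholm of index zero, and
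\begin{equation}\label{BEV}
|\det T_n(\psi)|=\big(E+o(1)\big)\,n^{-\sum_k\beta_k^2}\exp\left(n\int_0^{2\pi}\frac{d\theta}{2\pi}\ln|\det\psi|\right).
\end{equation}
Moreover $E>0$ if both operators are invertible. Reference~\cite{BEV} states the last condition with $T(\psi^{-1})$ in place of $T(\tilde\psi)$. This is equivalent, because the two are complementary diagonal blocks of multiplication by $\psi^{-1}$ and by $\psi$. The jump may equally be placed at any other point of the circle.

\textbf{(T2)} (Refs.~\cite{GF,BS}.) If $\psi$ is piecewise continuous and $T(\psi)$, $T(\tilde\psi)$ are invertible, then for large $n$ the inverses $T_n(\psi)^{-1}$ exist, are uniformly bounded and converge strongly to $T(\psi)^{-1}$.

\textbf{(T3)} (Ref.~\cite{Widom71}.) For $0<\vartheta<\pi/2$,
\begin{equation}\label{widom}
D_N\equiv\det\left[\frac{\sin2\vartheta(j-k)}{\pi(j-k)}\right]_{j,k=1}^N
\sim2^{1/12}e^{3\zeta'(-1)}(N\cos\vartheta)^{-1/4}(\sin\vartheta)^{N^2}.
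\end{equation}

If $\phi$ is continuous and invertible on $[0,2\pi]$, its Hermitian part is uniformly positive by Eq.~(\ref{accr}). In that case $T(\phi)$ and $T(\tilde\phi)$ are invertible.

\section{Anisotropic chain: the Ising line and the ordered phase}
\label{sec:ising}

In this section $\gamma>0$ and $0\le h\le1$. Writing $g=e^{i\omega}$, we have
\begin{equation}\label{omega}
\omega'(q)=\frac{\gamma(1-h\cos q)}{|f(q)|^2}>0\qquad\text{wherever }f(q)\neq0 .
\end{equation}
For $h<1$ the function $g$ is analytic on the circle and $\omega$ increases by $\Delta\omega=2\pi$. For $h=1$, $g$ is the phase of $\sin\frac q2-i\gamma\cos\frac q2$. It is then analytic on the closed interval $[0,2\pi]$, with $g(0)=-i$, $g(\pi)=1$, $g(2\pi)=i$ and $\Delta\omega=\pi$.

\subsection{Zero modes of the symbol}

We call the cell \emph{resonant} if $\phi(\theta)$ is singular for some $\theta\in[0,2\pi]$. Appendix~\ref{app:max} proves the following by a maximum principle.

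\emph{The symbol can be singular only at $z=\tau\equiv(-1)^r$. Its kernel there is spanned by a single real unit vector $e$. Extended by $e_{j+m}=\tau e_j$, this vector obeys}
\begin{equation}\label{sign}
s_{j+1}e_je_{j+1}>0\qquad\text{for all }j .
\end{equation}
\emph{If $h=1$ and $\tau=1$, the kernels at $\theta=0$ and $\theta=2\pi$ coincide and $\sum_{j=0}^{m-1}e_j=0$.}

Next we show that the zero is simple. The vectors $v_\mu$ depend on $\theta$ only through the matrix $\mathcal D=\mathrm{diag}(e^{-i\theta x/m})$, which commutes with $S$. Hence
\[
W'=[\mathcal D'\mathcal D^{-1},W]+\frac im\,W\sum_\mu\omega'(q_\mu)v_\mu v_\mu^* .
\]
At $z=\tau$ we have $We=-e$ and $e^TW=-e^T$, so the commutator does not contribute to $e^TW'e$. It follows that
\begin{equation}\label{simple}
e^T\phi e=c_0\left(1-\frac z\tau\right)+O(|z-\tau|^2),\qquad
c_0=\frac1{2m}\sum_\mu\omega'(q_\mu)|v_\mu^*e|^2>0 .
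\end{equation}
If the zero sits on the jump, $c_0$ is the same on both sides, since $e$ has no component of momentum zero.

\subsection{The logarithmic term}

For a resonant cell define
\begin{equation}\label{psi}
P=ee^T,\qquad d(z)=1-\frac z\tau P,\qquad \psi=\phi\,d^{-1}=\phi(1-P)+\frac{\phi P}{1-z/\tau}.
\end{equation}
For a nonresonant cell put $\psi=\phi$. In both cases $\psi$ is smooth and invertible on $[0,2\pi]$. Indeed, at $z=\tau$ the matrix (\ref{psi}) is block triangular on $\mathbb Ce\oplus e^\perp$, with invertible diagonal blocks $c_0$ and $\phi|_{e^\perp}$.

For unitary $W$, the number $\det(1+W)$ is a real multiple of $(\det W)^{1/2}$. The argument of $\det W$ increases by $\Delta\omega$ over $[0,2\pi]$. Also, $\det d$ is a real multiple of $e^{i\theta/2}$ up to a constant phase. As $\det\psi$ never vanishes, its argument increases by
\begin{equation}\label{arg}
\tfrac12\Delta\omega\quad\text{(nonresonant)},\qquad \tfrac12\Delta\omega-\pi\quad\text{(resonant)}.
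\end{equation}

For $h<1$ the function $\psi$ is continuous on the circle, so an increase by $\pi$ is impossible. Every cell is therefore resonant, and (T1) applies to $\psi$ with all $\beta_k=0$.

For $h=1$ the increase is $\pm\pi/2$. By Eq.~(\ref{accr}), $|\det\psi|$ is the same at both ends, so $\det[\psi(0)^{-1}\psi(2\pi)]=\pm i$. Only one momentum $q_\mu$ crosses the jump of $g$ at $z=1$. The analytic continuations of $\phi$ from the two sides thus differ by a matrix of rank one. Multiplying by $d^{-1}$ and letting $z\to1$, we see that $\psi(2\pi)-\psi(0)$ has rank at most one. The eigenvalues of $\psi(0)^{-1}\psi(2\pi)$ are therefore $\pm i,1,\dots,1$. So (T1) applies with a single nonzero exponent $\beta_1=\pm1/4$, whatever the cell.

For a nonresonant cell this completes the proof, since $E>0$ by the last remark of Sec.~\ref{sec:symbol}. For a resonant cell, Appendix~\ref{app:zero} shows that $|\det T_n(\psi d)|$ has the form of the right side of Eq.~(\ref{BEV}) with a strictly positive constant. The factor $d$ does not affect the integral, because $\ln|1-z/\tau|$ has mean zero.

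Collecting these results, for every cell and every $\gamma\ne0$ there is a constant $E>0$ such that
\begin{equation}\label{mainXY}
p_n\sim E\,e^{-\alpha l}\times\begin{cases}l^{-1/16},&|h|=1,\\ 1,&|h|<1,\end{cases}
\qquad
\alpha=-\frac1m\int_0^{2\pi}\frac{d\theta}{2\pi}\ln|\det\phi(\theta)| .
\end{equation}

\subsection{Boundary entropy on the ring}

Let $h=1$ and let the crystal cover a ring of $L=mn$ sites, with $rn$ even. The ground state has antiperiodic momenta \cite{ARV20}, so the probability is $\prod_{z^n=-1}|\det\phi|$. We apply the midpoint rule to the smooth function $\ln|\det\psi|$ and use $\prod_{z^n=-1}|1-z/\tau|=|1+\tau^n|=2$. This gives
\begin{equation}\label{ring}
\ln p_n^{\rm ring}=-\alpha L+2s_{\rm b}+O(1/L),\qquad
s_{\rm b}=\begin{cases}\frac12\ln2,&\text{resonant cell},\\ 0,&\text{nonresonant cell}.\end{cases}
\end{equation}
These are the entropies of the sum of the two fixed boundary states and of the free boundary state \cite{ARV20}. No other value occurs. Resonance is decided by the single determinant $\det\phi$ at $z=\tau$, and three cases can be settled for all $\gamma$.

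(i) \emph{If $r$ is odd, the cell is resonant.} The matrix $W(\pi)$ is real and orthogonal with determinant $(-1)^r=-1$, so it has the eigenvalue $-1$.

(ii) \emph{If the cell has an up spin and all cyclic runs of down spins have even length, it is nonresonant.} Here $\tau=1$. If $e$ existed, both $e$ and $\mathcal Ge=-Se$ would have zero sum, so $e$ would sum to zero over the up sites. But by Eq.~(\ref{sign}) it has the same strict sign on all of them.

(iii) \emph{If $r$ is even and the pattern is symmetric under the reflection $\mathcal R$ about a down spin, the cell is resonant.} Since $r$ is even, $\mathcal R$ fixes a second down site modulo $m$, and $m$ is even. Let $O$ be $\mathcal G(0)$ with its eigenvalue at $q=0$ replaced by $1$. Then $\mathcal RO$ is an involution of trace $1+g(\pi)=2$, and $-\mathcal RS$ is also an involution of trace $2$. Their fixed spaces have dimension $m/2+1$, so they share a plane. A nonzero vector of this plane with zero sum satisfies $\mathcal G(0)e=Oe=\mathcal Re=-Se$.

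Reference~\cite{ARV20} considered cells made of a run of down spins followed by a run of up spins, and conjectured that $s_{\rm b}=0$ exactly when $r$ is even. Cases (i) and (ii) prove this. Case (iii) shows that the rule does not extend to all cells: the primitive cell $\dn\dn\dn\up\dn\up$ has $r=4$ and $s_{\rm b}=\frac12\ln2$.

\section{Crystal configurations in the $XX$ chain}
\label{sec:xx}

Now let $\gamma=0$ and $h=\cos k_F$, with filling $\rho=k_F/\pi\in(0,1)$. Then $\mathbf G=1-2K$, and the down spins form a determinantal process with kernel
\[
K(x,y)=\frac{\sin k_F(x-y)}{\pi(x-y)} .
\]
Let $x_1<\dots<x_r$ be the down sites of the cell, and define
\begin{equation}\label{celldata}
\nu=\frac rm,\qquad t_{ij}=\frac{x_j-x_i}m,\qquad
\Xi=m^{-r}\prod_{i<j}4\sin^2\pi t_{ij},\qquad
\kappa=\frac{r^2-1}6-2\sum_{i<j}t_{ij}^2 .
\end{equation}
Flipping all spins sends $(\nu,\rho)$ to $(1-\nu,1-\rho)$, so it is enough to treat $\nu\ge\rho$.

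\subsection{Density equal to the filling}

Let $\nu=\rho$. A diagonal gauge transformation moves the Fermi sea to $0<q<2\pi r/m$. With $\Pi$ the projector on the down sites of the cell, the symbol becomes
\[
\phi[\mathcal K]=\Pi\mathcal K+(1-\Pi)(1-\mathcal K),\qquad \mathcal K=\sum_{\mu=0}^{r-1}v_\mu v_\mu^* .
\]
It still satisfies the first relation in Eq.~(\ref{accr}).

For any orthogonal projector $\mathcal K$, the matrix $\phi[\mathcal K]$ maps the range and kernel of $\mathcal K$ into those of $\Pi$. Its determinant therefore vanishes unless $\mathcal K$ has rank $r$. For rank $r$, list the down sites first and take a unitary $V$ whose first $r$ columns span the range of $\mathcal K$. Then $\phi V=V_{11}\oplus V_{22}$, and Jacobi's identity for complementary minors gives $\det\phi=|\det V_{11}|^2$. For $r$ consecutive momenta $V_{11}$ is a Vandermonde matrix, and $\det\phi=\Xi>0$ for all $\theta$.

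Between $\theta=0$ and $\theta=2\pi$ the vector $v_0$ is exchanged for $v_r$. With all vectors taken at $\theta=0$, set
\[
\delta(\xi,\eta)=\det\phi\Big[\xi v_0v_0^*+\sum_{\mu=1}^{r-1}v_\mu v_\mu^*+\eta v_rv_r^*\Big].
\]
This function is affine in each variable, and the previous paragraph gives its values at $\xi,\eta\in\{0,1\}$. Hence $\delta=\Xi\,[\xi(1-\eta)+\eta(1-\xi)]$, and
\[
\det[\phi(2\pi)-\lambda\phi(0)]=(1-\lambda)^m\,\delta\Big(\frac{-\lambda}{1-\lambda},\frac1{1-\lambda}\Big)=\Xi\,(1-\lambda)^{m-2}(1+\lambda^2).
\]
The nonzero exponents in (T1) are thus $+1/4$ and $-1/4$. We conclude that
\begin{equation}\label{mainmatch}
p_n\sim E\,\Xi^n\,n^{-1/8},\qquad E>0\qquad(\nu=\rho).
\end{equation}

\subsection{Density different from the filling}

Let $\nu>\rho$ and put
\[
\vartheta=\frac{\pi\rho}{2\nu},\qquad N=rn .
\]
Let $X$ be the set of the $N$ down sites. We compare it with the set $Y$ of $N$ real points that have equal spacing $1/\nu$ and the same mean. We take this mean as the origin. The interval $J=[-\ell,\ell]$ with $\ell=m(n+1)/2$ then contains $Y$ and all measured sites.

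For sets $Z,Z'$ of $N$ real points write $P_Z(z)=\prod_{x\in Z}(z-x)$, let $\Delta(Z)$ be the Vandermonde product, and define
\[
\Phi(Z,Z')=\frac{\det K(Z,Z')}{\Delta(Z)\Delta(Z')} .
\]
The function $K$ is the reproducing kernel of the space of functions in $L^2(\mathbb R)$ with Fourier support in $[-k_F,k_F]$. Let $\mathcal E_Z$ be the subspace of those that vanish on $Z$.

Since $\nu>\rho$, the functions in $\mathcal E_X$ and $\mathcal E_Y$ are very small near $J$. Appendix~\ref{app:small} gives constants $c_1,\eta>0$ such that, for large $n$,
\begin{equation}\label{small}
|F(z)|\le e^{-c_1n}\|F\|\qquad\text{for }F\in\mathcal E_X\cup\mathcal E_Y,\quad z\in\overline\Omega,\qquad
\Omega=\{z\in\mathbb C:\dist(z,J)<\eta\ell/2\}.
\end{equation}
Below, $C$ denotes constants independent of $n$. The calculation has three steps.

\emph{Removing the up spins.} The probability that all sites of $X$ are down is $\det K(X,X)$. Given this event, a further site $x$ is down with probability $\sup\{|F(x)|^2:F\in\mathcal E_X,\ \|F\|=1\}$. For a measured site this is at most $e^{-2c_1n}$. A union bound gives $p_n\sim\det K(X,X)$. Since $\det K(Y,Y)=\nu^ND_N$,
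\begin{equation}\label{three}
p_n\sim\nu^ND_N\,\frac{\Delta(X)^2}{\Delta(Y)^2}\,\frac{\Phi(X,X)}{\Phi(Y,Y)} .
\end{equation}

\emph{The Vandermonde ratio.} Both $X$ and $Y$ are unions of $r$ progressions of step $m$. Their relative offsets are $mt_{ij}$ and $m\bar t_{ij}$ respectively, where $\bar t_{ij}=(j-i)/r$. Up to a factor independent of $t$, two progressions with offset $mt$, $0<t<1$, contribute to $\Delta$ the product
\begin{equation}
t^n\prod_{k=1}^{n-1}\Big(1-\frac{t^2}{k^2}\Big)^{n-k}\sim\Big(\frac{\sin\pi t}\pi\Big)^n\frac{n^{t^2}}{B(t)},
\qquad B(t)=G_{\rm B}(1+t)\,G_{\rm B}(1-t).
\end{equation}
Here $G_{\rm B}$ is the Barnes function. The asymptotic form follows from Euler's product for the sine and from $B(t)=e^{-(1+\gamma_E)t^2}\prod_{k\ge1}(1-t^2/k^2)^ke^{t^2/k}$. Using $\prod_{i<j}4\sin^2\pi\bar t_{ij}=r^r$ and $\sum_{i<j}\bar t_{ij}^{\,2}=(r^2-1)/12$, we find
\begin{equation}\label{vdm}
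\nu^N\frac{\Delta(X)^2}{\Delta(Y)^2}\sim\Xi^n\,n^{-\kappa}\prod_{i<j}\frac{B(\bar t_{ij})^2}{B(t_{ij})^2}.
\end{equation}

\emph{The ratio of the $\Phi$'s.} Let $w=V/P_Y^2$, where $V$ is a real polynomial of degree at most $2N-2$. Denote by $A_w$ the self-adjoint operator on $\mathcal E_Y$ with quadratic form $\int_{\mathbb R}w|F|^2$. Appendix~\ref{app:GY} proves that, when the $2N$ points of $Z$ and $Z'$ sum to zero,
\begin{equation}\label{GY}
\frac{\Phi(Z,Z')}{\Phi(Y,Y)}=\det(1+A_w),\qquad w=\frac{P_ZP_{Z'}}{P_Y^2}-1 .
\end{equation}

We need the following bounds on the operator norm and the trace norm:
\begin{equation}\label{norms}
|w(z)|\le\frac{\epsilon\,n^2}{|z|^2}\ \text{ for all }z\notin\Omega
\quad\Longrightarrow\quad \|A_w\|\le C\epsilon,\quad\|A_w\|_1\le C\epsilon n .
\end{equation}
To prove them, let $F\in\mathcal E_Y$ have norm one. The function $w(z)F(z)\overline{F(\bar z)}$ is entire. By Eq.~(\ref{small}) and the maximum modulus principle, it is at most $C\epsilon e^{-2c_1n}$ in $\Omega$. On $\mathbb R\setminus\Omega$ we have $|w|\le C\epsilon$, $\int|w|\le C\epsilon n$ and $|F|\le1$. The first bound follows at once. The second follows from $\|A_w\|_1\le\int|w(x)|\sup_F|F(x)|^2dx$.

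Now let $\Lambda(z)=\sum_{y\in Y}(z-y)^{-2}$. For $z\notin\Omega$ we have $|z|\ge n/C$ and $\dist(z,J)\ge|z|/C$, so $\Lambda=O(n/|z|^2)$. Within one cell, the $r$ points of $X$ and the $r$ points of $Y$ have the same mean. The variance of the former minus that of the latter is $-\kappa/(2\nu^2)$. Expanding $\ln(P_X/P_Y)$ cell by cell, with an error $O(|z|^{-3})$ per cell, gives the first of the relations
\[
\frac{P_X^2}{P_Y^2}-1=\frac{\kappa}{2\nu^2}\Lambda+O(|z|^{-2}),\qquad
\frac{P_{Y_+}P_{Y_-}}{P_Y^2}-1=-\frac1{4\nu^2}\Lambda+O(|z|^{-2}).
\]
The second is obtained in the same way, with $Y_\pm=Y\pm1/(2\nu)$. Both hold uniformly in $n$ and in $z\notin\Omega$.

By Eq.~(\ref{norms}), $A_\Lambda$ has norm $O(1/n)$ and trace norm $O(1)$, and the two remainders have trace norm $O(1/n)$. Since $\ln\det(1+A)=\tr A+O(\|A\|\,\|A\|_1)$ for small $\|A\|$,
\begin{equation}\label{two}
\ln\frac{\Phi(X,X)}{\Phi(Y,Y)}=\frac\kappa{2\nu^2}\tr A_\Lambda+O(1/n),\qquad
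\ln\frac{\Phi(Y_+,Y_-)}{\Phi(Y,Y)}=-\frac1{4\nu^2}\tr A_\Lambda+O(1/n).
\end{equation}

The second ratio can be computed independently, and this determines the unknown trace. It equals $D_N'/D_N$, where $D'_N$ is the off-diagonal corner minor of the matrix in $D_{N+1}$. The Desnanot-Jacobi identity and Eq.~(\ref{widom}) give
\[
\Big(\frac{D'_N}{D_N}\Big)^2=1-\frac{D_{N+1}D_{N-1}}{D_N^2}\longrightarrow\cos^2\vartheta .
\]
Hence $\tr A_\Lambda\to-4\nu^2\ln\cos\vartheta$, and $\Phi(X,X)/\Phi(Y,Y)\to(\cos\vartheta)^{-2\kappa}$.

We insert this limit and Eqs.~(\ref{widom}) and (\ref{vdm}) into Eq.~(\ref{three}). The final result, valid for every cell with $\nu>\rho$, is
\begin{equation}\label{mainXX}
p_n\sim E\,\Big(\sin\frac{\pi\rho}{2\nu}\Big)^{r^2n^2}\,\Xi^n\,n^{-1/4-\kappa},
\end{equation}
where
\begin{equation}\label{constXX}
E=2^{1/12}e^{3\zeta'(-1)}\,r^{-1/4}\Big(\cos\frac{\pi\rho}{2\nu}\Big)^{-1/4-2\kappa}
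\prod_{1\le i<j\le r}\frac{B\big(\frac{j-i}r\big)^2}{B\big(\frac{x_j-x_i}m\big)^2}.
\end{equation}
In the notation of Eq.~(\ref{form}),
\[
\alpha_2=-\nu^2\ln\sin\frac{\pi\rho}{2\nu},\qquad \alpha=-\frac1m\ln\Xi,\qquad \beta=\frac14+\kappa .
\]
For $\nu<\rho$ the same formulas hold with the up sites in place of the down sites and $1-\rho$ in place of $\rho$.

\section{Examples and comparison with published fits}
\label{sec:ex}

For the N\'eel cell at $\gamma=h=1$, Eq.~(\ref{symbol}) gives $|\det\phi|=\frac12|\sin\frac{\theta-\pi}4|$. Hence $\alpha=\ln2+\mathcal C/\pi\approx0.984708$, where $\mathcal C$ is Catalan's constant. This is the value fitted in Ref.~\cite{NR16}.

For the N\'eel cell in the $XX$ chain with $k_F<\pi/2$ we have $\kappa=0$ and $\Xi=1/2$, so
\[
p_n\sim2^{1/12}e^{3\zeta'(-1)}\,(n\cos k_F)^{-1/4}\,2^{-n}(\sin k_F)^{n^2}.
\]
This proves the conjecture in Eq.~(52) of Ref.~\cite{ARV21} and supplies its constant.

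In general the Gaussian rate depends on the pattern only through its density. The exponent $\beta$ is a rational number that does not depend on $h$ as long as $\nu-\rho$ keeps its sign. It does depend on where the crystal is cut. For $\rho<2/3$ the cell $\dn\dn\up$ has $\beta=19/36$, while $\dn\up\dn$ has $\beta=-5/36$.

Table~\ref{tab} lists five cells at half filling next to the fits of Ref.~\cite{NR16}. The values of $\beta$ differ by less than four percent. The Gaussian fits there used $100<l<300$ and included no decaying correction.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccccc}
&\multicolumn{3}{c}{Exact}&\multicolumn{3}{c}{Fitted in Ref.~\cite{NR16}}\\
Cell&$\alpha_2$&$\alpha$&$\beta$&$\alpha_2$&$\alpha$&$\beta$\\ \hline
$\dn\up$&0&$\frac12\ln2\approx0.346574$&$1/8$&--&0.3465735&0.124998\\
$\dn\dn\up\up$&0&$\frac34\ln2\approx0.519860$&$1/8$&--&0.5198604&0.124997\\
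$\dn\dn\up$&0.035188&$\frac13\ln3\approx0.366204$&$19/36\approx0.528$&0.035191&0.366228&0.524293\\
$\dn\dn\dn\dn\up\up$&0.035188&$\frac13\ln6\approx0.597253$&$59/36\approx1.639$&0.035188&0.597663&1.578683\\
$\dn\dn\dn\up$&0.080911&$\frac12\ln2\approx0.346574$&$5/6\approx0.833$&0.080911&0.346599&0.829767
\end{tabular}
\end{ruledtabular}
\caption{Coefficients of Eq.~(\ref{form}) in the $XX$ chain at $h=0$.}\label{tab}
\end{table}

\section{Conclusions}

We evaluated the determinant formula of Ref.~\cite{NR20} asymptotically for every crystal on the critical lines and in the ordered phase of the $XY$ chain. The coefficient $c/8$ holds for all cells on the Ising lines, and for all cells of matching density in the $XX$ chain. For the remaining cells of the $XX$ chain we obtained every nonvanishing term of $\ln p$ in closed form. The boundary entropy on the Ising lines is determined by the presence of a zero mode, which the parity of the cell alone does not decide.

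Some questions remain. The constants in Eqs.~(\ref{mainXY}) and (\ref{mainmatch}) are shown to be positive but are not evaluated. We did not derive the decaying corrections, including the oscillating $l^{-1/2}$ term observed in Ref.~\cite{NR16}. We also did not treat $|h|>1$, where the monotonicity (\ref{omega}) fails.

\appendix

\section{Maximum principle for the zero modes}
\label{app:max}

Here $\gamma>0$ and $0\le h\le1$, so $a>|b|$. We continue a zero mode to imaginary time and integrate a quadratic expression in it. This construction is modeled on Smirnov's primitive of the squared fermionic observable in the planar Ising model \cite{Smirnov,Chelkak}.

Let $U\neq0$ satisfy $\phi(\theta)U=0$, that is, $\mathcal GU=-SU$. Suppose first that $h=1$ and $\theta\in\{0,2\pi\}$, and let $v$ be the constant unit vector. Then $\mathcal G=\mathcal G_0\mp ivv^T$, where $\mathcal G_0$ is real, annihilates $v$ and is orthogonal on $v^\perp$. So $\mathcal G^T\mathcal G=1-2vv^T$. Since $(\mathcal GU)^T\mathcal GU=U^TU$, we get $v^TU=0$. The two kernels therefore coincide and have a real basis.

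In all cases, then, $U=\sum_\mu c_\mu v_\mu$ contains only momenta with $f(q_\mu)\ne0$. Extend the plane waves $v_\mu$ to all of $\mathbb Z$. For $t\ge0$ and real $\chi$ put
\[
U(t)=\sum_\mu c_\mu e^{-t|f(q_\mu)|}v_\mu,\qquad u=\re\big(e^{i\chi}U(t)\big),\qquad w=\re\big(e^{i\chi}\mathcal GU(t)\big).
\]
Since $f=h-ae^{iq}-be^{-iq}$, these sequences obey
\begin{equation}\label{dirac}
\dot u_j=-hw_j+aw_{j+1}+bw_{j-1},\qquad \dot w_j=-hu_j+au_{j-1}+bu_{j+1}.
\end{equation}
Define $I_j=au_jw_{j+1}-bw_ju_{j+1}$ and $\mathcal H_j(t,\chi)=-\int_t^\infty I_j\,dt'$. Equation~(\ref{dirac}) gives $\frac12\partial_t(u_j^2-w_j^2)=I_j-I_{j-1}$, so
\begin{equation}\label{height}
\dot{\mathcal H}_j=I_j,\qquad \mathcal H_j-\mathcal H_{j-1}=\tfrac12(u_j^2-w_j^2).
\end{equation}

The average of $I_j$ over $\chi$ and over one cell is
\[
-\frac1{2m}\sum_\mu|c_\mu|^2e^{-2t|f(q_\mu)|}\,|f(q_\mu)|\,\omega'(q_\mu)<0 ,
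\]
so $\mathcal H$ takes positive values. Moreover $\mathcal H_{j+m}(t,\chi)=\mathcal H_j(t,\chi-\theta)$, and $\mathcal H\to0$ uniformly as $t\to\infty$. Hence $\mathcal H$ attains a global maximum $M>0$, at some time $t_0$ and phase $\chi_0$. We fix these values.

\emph{We claim that $I_j\neq0$ wherever $\mathcal H_j=M$.} At such a $j$, Eq.~(\ref{height}) gives
\begin{equation}\label{ineq}
|u_j|\ge|w_j|,\qquad |w_{j+1}|\ge|u_{j+1}|,
\end{equation}
and so $|I_j|\ge(a-|b|)|u_jw_{j+1}|$. Call a site $i$ null if $u_i=w_i=0$ and $\mathcal H_{i-1}=\mathcal H_i=M$. If $I_j=0$, then $j$ or $j+1$ is null.

At a null site $I_{i-1}=I_i=0$. Maximality then requires $\dot I_{i-1}\le0$ and $\dot I_i\le0$, also when $t_0=0$. On the other hand, Eqs.~(\ref{dirac}) and (\ref{ineq}) give
\[
\dot I_{i-1}+\dot I_i=a^2u_{i-1}^2-b^2w_{i-1}^2+a^2w_{i+1}^2-b^2u_{i+1}^2\ge(a^2-b^2)(u_{i-1}^2+w_{i+1}^2).
\]
Thus $u_{i-1}=w_{i+1}=0$, and by Eqs.~(\ref{ineq}) and (\ref{height}) both neighbors of $i$ are null. By induction $u$ and $w$ vanish identically at $t_0$, and hence at all later times. This gives $M=0$, a contradiction, and the claim is proved.

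A maximum at $t_0>0$ would have $I_j=0$, so $t_0=0$. There $w_j=-s_ju_j$, and Eq.~(\ref{height}) shows that $\mathcal H_j=M$ for all $j$. By the claim and maximality,
\[
I_j=-(as_{j+1}-bs_j)\,u_ju_{j+1}<0,\qquad\text{that is,}\qquad s_{j+1}u_ju_{j+1}>0\quad\text{for all }j .
\]
Put $\varsigma=(-1)^re^{-i\theta}$. The numbers $(-1)^{rk}u_{mk}=\re(e^{i\chi_0}U_0\varsigma^k)$ then have the same strict sign for all $k$. This forces $\varsigma=1$, so $e^{i\theta}=(-1)^r$.

At this point the kernel has a real basis. For real $U$ we have $u=U\cos\chi_0$ at $t=0$, so $U$ obeys Eq.~(\ref{sign}) and has no zero entry. A real space of dimension two would contain a nonzero vector with a zero entry. The kernel is therefore one-dimensional.

\section{Block Toeplitz determinant with a zero mode}
\label{app:zero}

Replacing $z$ by $\tau z$ does not change the determinants, so we may take $\phi=\psi d$ with $d=1-zP$. We know that $\psi$ satisfies the hypotheses of (T1). By Eq.~(\ref{simple}) and $e^T\phi|_{z=1}=0$,
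\begin{equation}\label{row}
e^T\psi=c_0e^T+(1-\bar z)\,\mathbf k(z),
\end{equation}
where $\mathbf k$ is a bounded row vector. Subscripts denote Fourier coefficients, and integrals are over the circle. Let $L^2_+$ and $L^2_-$ be the spaces of $\mathbb C^m$-valued functions with only nonnegative and only negative frequencies.

\emph{The left end.} We show that $T(\psi)$ is invertible. Let $y\in L^2_+$ and $\psi y\in L^2_-$. For $0<\varrho<1$ the function $(1-P)y+Py/(1-\varrho z)$ lies in $L^2_+$, so it is orthogonal to $\psi y$. By Eq.~(\ref{row}),
\[
0=\re\int\Big[y^*(1-P)\psi y+\overline{e^Ty}\,\frac{1-\bar z}{1-\varrho\bar z}\,\mathbf ky\Big]+c_0\int|e^Ty|^2\re\frac1{1-\varrho\bar z}.
\]
In the last term we use $c_0>0$ and $\re(1-\varrho\bar z)^{-1}\ge\frac12=\re(1-\bar z)^{-1}$. In the first term we let $\varrho\to1$ by dominated convergence. With Eq.~(\ref{accr}) this gives
\[
0\ge\int\re\big[(d^{-1}y)^*\phi\,(d^{-1}y)\big]=\int|\psi y|^2 .
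\]
So $y=0$. Since the index is zero, $T(\psi)$ is invertible.

\emph{A bordered determinant.} On polynomials $y=\sum_{j=0}^ny_jz^j$ with $y_n\in\mathbb Ce$, consider the map
\[
y\mapsto\big((\psi y)_0,\dots,(\psi y)_{n-1},\ e^Ty(1)\big).
\]
The substitution $y=dx+\xi z^ne$, with $\deg x<n$, is unitriangular and turns the last entry into $\xi$. The determinant of the map is therefore $\det T_n(\phi)$. By Eq.~(\ref{row}),
\begin{equation}\label{tele}
e^T(\psi y)_j=c_0e^Ty_j+(\mathbf ky)_j-(\mathbf ky)_{j+1}.
\end{equation}
Summing over $0\le j<n$, we see that a row operation replaces the last entry by
\begin{equation}\label{last}
e^Ty_n+c_0^{-1}(\mathbf ky)_n-c_0^{-1}(\mathbf ky)_0 .
\end{equation}

\emph{The right end.} Write $y=z^n\hat y$ and list the coefficients in reverse order. Apart from the last term of Eq.~(\ref{last}), the bordered matrix is a truncation of the operator
\[
R\hat y=\Big((\psi\hat y)_{-1},(\psi\hat y)_{-2},\dots;\ e^T\hat y_0+c_0^{-1}(\mathbf k\hat y)_0\Big),\qquad \hat y\in L^2_-\oplus\mathbb Ce .
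\]
This operator differs from $T(\tilde\psi)\oplus1$ by finite rank, so it has index zero.

Suppose $R\hat y=0$. Summing Eq.~(\ref{tele}) for $\hat y$ gives $c_0\sum_{j=-k}^0e^T\hat y_j=-(\mathbf k\hat y)_{-k}$ for all $k\ge0$. These partial sums are thus square summable, which means that $\hat y=dx$ with $x\in L^2_-$. But $\phi x=\psi\hat y\in L^2_+$, so $\int|\phi x|^2=\re\int x^*\phi x=0$. Hence $\hat y=0$, and $R$ is invertible.

\emph{A reference determinant.} The operator $T(\tilde\psi)$ itself need not be invertible. We perturb it, in the spirit of Ref.~\cite{Widom75}. Since its index is zero, there is a matrix $\mathsf C$ with finitely many nonzero entries such that $A=T(\tilde\psi)+\mathsf C$ is invertible. Let $A_n=T_n(\tilde\psi)+\mathsf C$ for large $n$.

We can write $\mathsf C=T(\mathsf{ab})-T(\mathsf a)T(\mathsf b)$, where $\mathsf a$ and $\mathsf b$ are rectangular matrix polynomials in $z$ and $1/z$ respectively. Indeed, the choice $\mathsf a=\mathsf Xz^{i+1}$, $\mathsf b=z^{-j-1}$ places the block $\mathsf X$ at the positions $(i-k,j-k)$ with $0\le k\le\min(i,j)$. Such matrices span all finitely supported ones, and sums are obtained by concatenation. Define
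\[
\Psi=\begin{pmatrix}\tilde\psi+\mathsf{ab}&\mathsf a\\ \mathsf b&1\end{pmatrix}
=\begin{pmatrix}1&\mathsf a\\0&1\end{pmatrix}\begin{pmatrix}\tilde\psi&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \mathsf b&1\end{pmatrix}.
\]
The Schur complements of the identity block in $T_n(\Psi)$, $T(\Psi)$ and $T(\tilde\Psi)$ are $A_n$, $A$ and $T(\psi)$. The last two are invertible. Also, $\Psi$ has the same determinant and the same nonzero jump exponents as $\tilde\psi$. By (T1), $|\det A_n|$ has the form of the right side of Eq.~(\ref{BEV}) with a positive constant. By (T2), the inverses $A_n^{-1}$ are uniformly bounded and converge strongly to $A^{-1}$.

\emph{The limit.} The bordered matrix equals $A_n\oplus1$ plus two corrections. One is the truncation of the fixed finite-rank operator $R-A\oplus1$. The other adds the functional $\hat y\mapsto-c_0^{-1}(\mathbf k\hat y)_{-n}$ to the scalar row. These functionals are uniformly bounded and tend to zero on each fixed vector, hence also along any norm-convergent sequence. So $\det T_n(\phi)/\det A_n$ is a determinant of fixed size whose entries converge, and the second correction drops out:
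\[
\frac{\det T_n(\phi)}{\det A_n}\longrightarrow\det\big[R\,(A\oplus1)^{-1}\big]\neq0 .
\]
This is the statement used in Sec.~\ref{sec:ising}.

\section{Band-limited functions with an excess of zeros}
\label{app:small}

We prove Eq.~(\ref{small}). Let $Z$ be $X$ or $Y$, and let $F\in\mathcal E_Z$ have norm one. The Cauchy-Schwarz inequality gives $|F(z)|\le e^{k_F|\im z|}$. Every subinterval of $J$ of length $t$ contains at least $\nu t-C$ points of $Z$.

For real $x$, apply Jensen's formula on the disk with center $x$ and radius $R_x=\dist(x,\mathbb R\setminus J)$. The boundary average of $\ln|F|$ is at most $2\rho R_x$, and the zeros contribute at least $2\nu R_x-C\ln n$. Therefore
\begin{equation}\label{jensen}
\ln|F(x)|\le-2(\nu-\rho)R_x+C\ln n\qquad(x\in\mathbb R).
\end{equation}

This gives no decay at the ends of $J$, so a second step is needed. Let $x_0\in J$, and by symmetry take $x_0\le0$. Then $R_{x_0+s}\ge s$ for $0\le s\le\ell/2$. If $|z-x_0|=\eta\ell$ and $s\ge\eta\ell$, then $|x_0+s-z|\le2s$. The Poisson inequality in a half plane and Eq.~(\ref{jensen}) give, on this circle,
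\[
\ln|F(z)|\le k_F|\im z|+\frac{|\im z|}\pi\int\frac{\ln|F(x)|}{|x-z|^2}\,dx
\le|\im z|\Big[k_F-\frac{\nu-\rho}{2\pi}\ln\frac1{2\eta}\Big]+C\ln n .
\]
Fix $\eta$ so small that the bracket is at most $-1$. The normalized Poisson kernel of a disk is at least $1/3$ within half of its radius. Hence $\ln|F(z)|\le-2\eta\ell/(3\pi)+C\ln n$ for $|z-x_0|\le\eta\ell/2$, which proves Eq.~(\ref{small}).

\section{Comparison of two sine-kernel determinants}
\label{app:GY}

We prove Eq.~(\ref{GY}) as an identity of Gelfand-Yaglom type \cite{GY,BFK}. Rational multipliers relating different conditionings of the sine process appear in Ref.~\cite{Bufetov}.

Let $Q=P_ZP_{Z'}$ and $Q_0=P_Y^2$. The roots of each sum to zero, so $V=Q-Q_0$ has degree at most $2N-2$. Put $D=-i\,d/dt$ on $[-k_F,k_F]$, and let $H^k$ denote the Sobolev spaces on this interval.

By the Paley-Wiener theorem, $\mathcal E_Y$ consists of the functions $F=P_Y\hat u$ with $u\in H_0^N$, where $\hat u$ is the Fourier transform. We have $\|F\|^2=\int Q_0|\hat u|^2$ and $\int w|F|^2=\int V|\hat u|^2$. Thus $A_w$ acts on $u$ as $L_0^{-1}V(D)$, where $L_0$ is the positive operator $Q_0(D)$ with Dirichlet conditions. This operator gains two derivatives, so its root vectors with nonzero eigenvalue lie in the domain of $L_0$. Its nonzero eigenvalues, with multiplicity, are therefore those of $V(D)L_0^{-1}$. The latter maps $L^2$ boundedly into $H^2$ and so is of trace class. Hence
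\begin{equation}\label{ode}
\det(1+A_w)=\det\big(1+V(D)L_0^{-1}\big).
\end{equation}

Consider the functions $u\in H^{2N}$ with $D^ju(-k_F)=0$ for $0\le j<N$. On them define two maps into $L^2\oplus\mathbb C^N$:
\[
\mathsf M_Qu=\big(Q(D)u,\ (D^ju(k_F))_{j<N}\big),\qquad
\mathsf N_Qu=\big(Q(D)u,\ (D^{N+j}u(-k_F))_{j<N}\big).
\]
The map $\mathsf N_Q$ describes an initial value problem and is invertible. The map $\mathsf M_{Q_0}$ is invertible because $L_0$ is. The following three operators are block triangular, each with one diagonal block equal to the identity.
\begin{itemize}
\item $\mathsf M_Q\mathsf M_{Q_0}^{-1}$ has determinant (\ref{ode}).
\item $\mathsf N_Q\mathsf N_{Q_0}^{-1}$ has determinant one, since its other block is the identity plus a trace-class Volterra operator.
\item $\mathsf M_Q\mathsf N_Q^{-1}$ has an $N\times N$ block that sends the initial data of a solution of $Q(D)u=0$ to its data at $k_F$. Call its determinant $\Gamma(Q)$.
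\end{itemize}
By multiplicativity, $\det(1+A_w)=\Gamma(Q)/\Gamma(Q_0)$.

It remains to compute $\Gamma$. If the roots $\lambda$ of $Q$ are distinct, the solutions $e^{i\lambda(t+k_F)}$ give
\[
\Gamma(Q)=\frac1{\Delta(Z\cup Z')}\det\begin{pmatrix}\mathsf V_Z&\mathsf E_Z\mathsf V_Z\\ \mathsf V_{Z'}&\mathsf E_{Z'}\mathsf V_{Z'}\end{pmatrix}
=\frac{\Delta(Z)^2}{\Delta(Z\cup Z')}\det(\mathsf E_{Z'}\mathsf L-\mathsf L\mathsf E_Z).
\]
Here $\mathsf V_Z$ is the $N\times N$ Vandermonde matrix, $\mathsf E_Z=\mathrm{diag}(e^{2ik_Fz_i})$ and $\mathsf L=\mathsf V_{Z'}\mathsf V_Z^{-1}$. We now use Lagrange interpolation and the definition of $K$:
\[
\mathsf L_{ji}=\frac{P_Z(z'_j)}{(z'_j-z_i)P_Z'(z_i)},\qquad
\frac{e^{2ik_Fz'}-e^{2ik_Fz}}{z'-z}=2\pi i\,e^{ik_F(z+z')}K(z,z').
\]
The result is $\Gamma(Q)=\pm(2\pi i)^Ne^{ik_F\sum\lambda}\,\Phi(Z,Z')$, with a sign that depends only on $N$. By continuity this also holds when $Z$ and $Z'$ overlap. Since $\sum\lambda=0$ for both $Q$ and $Q_0$, Eq.~(\ref{GY}) follows.

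\end{document}
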